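\documentclass[reqno,twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\TT{\mathbb{T}}
\def\KK{\mathbb{K}}
\def\E{\mathcal{E}}
\def\Tr{\mathcal{T}}
\def\LL{\mathcal{L}}
\def\eps{\varepsilon}
\def\id{\mathrm{id}}

\title{Null-controllability of nonlinear wave equations with memory by a control with fixed support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the quasilinear equation of one-dimensional viscoelasticity, with a memory kernel which is a finite sum of exponentials. Its linearization cannot be brought to rest by a control with fixed support, and this is the reason for the use of moving controls. We prove that the obstruction is specific to linear materials. For every analytic constitutive law which is not linear, all small and sufficiently smooth data can be driven to rest, memory included, from an arbitrary fixed open subset of the torus, or from the two ends of an interval. The proof uses weak discontinuities, transported by the equation itself, as moving actuators, and combines them with the method of moments.
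\end{abstract}

\maketitle

\section{Introduction}

Denote by $\TT$ the circle $\RR/2\pi\ZZ$ and fix a nonempty open set $\omega\subset\TT$, independent of time. We study the following quasilinear wave equation with memory in its principal part:
\begin{align}\label{main}
\begin{cases}
\displaystyle y_{tt}-\phi(y_x)_x+\int_0^t M(t-s)\,\psi\big(y_x(s,x)\big)_x\,ds=\mathbf 1_\omega u, & (t,x)\in(0,T)\times\TT,\\
y(0,x)=y^0(x),\quad y_t(0,x)=y^1(x), & x\in\TT.
\end{cases}
\end{align}
This is the standard single-integral model of a viscoelastic bar (see \cite{RHN}). The displacement is $y$, the functions $\phi$ and $\psi$ describe the material, and the force $u$ is the control. When $\phi$ and $\psi$ are the identity and $M$ is constant, \eqref{main} is the equation of Biccari and Micu \cite{BM}.

For linear equations of this type, the displacement and the velocity can be steered from a fixed region (see, e.g., \cite{Kim,Leu,LPS}). This does not stop the motion, because the stress stored in the memory restarts it. Reaching a true state of rest from a fixed region is impossible in general \cite{IP,RS}: the memory is carried by vertical characteristics, and these never meet $\omega$. The accepted remedy is a support that sweeps the whole domain. It was used for viscous models in \cite{MRR,CRZ} and for equations with memory in \cite{CZZ,LZZ}; see also the survey \cite{survey}. For a second order memory term, it is proved in \cite{BM} that data in $H^3\times H^2$ can be driven to rest in large time if the support is translated with a constant velocity different from $0$ and $\pm1$.

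We show that \emph{the support does not have to move, unless the material is exactly linear}. Let $M$ be a finite sum of exponentials, subject to the mild conditions of Section \ref{s2}, and let $\phi,\psi$ be analytic and not both linear. Then small smooth data for \eqref{main} can be driven to rest from any $\omega$. On an interval, two boundary controls give local exact controllability of the whole state, including every memory variable. The nonlinearity may be arbitrarily weak and may vanish to any finite order at the origin.

Equation \eqref{main} can be written as a quasilinear hyperbolic system in which some characteristic speeds are identically zero. The boundary control theory of Li and Rao \cite{LR,Li} excludes such systems. They were treated in \cite{LY} by adding internal controls, and a negative result for boundary controls is in \cite{HW}. Coron, Glass and Wang \cite{CGW} use the return method when the vanishing speed can be moved away from zero, which cannot be done here. The closest earlier idea is due to Glass \cite{Gl}. He steers entropy solutions of the non-isentropic Euler equations in Lagrangian coordinates to constant states, and removes the standing contact discontinuities through interactions with shocks sent from the boundary. Our solutions have no shocks. As far as we know, no result of controllability to rest with a fixed support was available for \eqref{main}.

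The mechanism is the resonance of two counter-propagating waves with a standing mode, known from nonlinear acoustics \cite{MR} and from the theory of singularities of semilinear systems \cite{RR}. A strain $e=A(t+x)+B(t-x)$, with $A$ and $B$ compactly supported, satisfies
\begin{align*}
\partial_x^3\int_\RR e(t,x)^2\,dt=16\int_\RR A'(\tau+2x)B''(\tau)\,d\tau .
\end{align*}
If $B'$ has a unit jump at $t_1$, the right-hand side is $16A'(t_1+2x)$ plus smoother terms. Thus the front $t=t_1+x$ copies the incoming wave $A$ into the memory, as the reference beam does in holography. The front acts as a moving control which the equation transports by itself.

This is in the spirit of Coron's return method and of the power series method \cite{Cor,CC}, but infinitely many directions have to be recovered. The main difficulty is that small waves also act linearly on the memory. This linear effect is infinitely smoothing, yet it is much larger than the resonant one. We use its superexponential degeneracy twice. First, we suppress it, at a merely exponential cost, by imposing $n$ vanishing moments. Then we use it to remove polynomial errors of degree $\theta n$, with $\theta$ small. For amplitudes of order $n^{-n/r}$, where $r$ is the order of the nonlinearity, these two operations are compatible with the resonance.

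The results are stated in Section \ref{s2}. Section \ref{s3} reduces controllability to a nonlinear moment problem for the slow modes. Its linear part is studied in Section \ref{s4}. In Section \ref{s5} we construct the fronts and compute their effect on the memory. The proofs are completed in Section \ref{s6}.

\section{Functional setting and controllability results}\label{s2}

The kernel and its Laplace transform are
\begin{align*}
M(t)=\sum_{i=1}^N M_ie^{-\lambda_it},\qquad \widehat M(s)=\sum_{i=1}^N\frac{M_i}{s+\lambda_i}.
\end{align*}
We always assume that the $\lambda_i$ are real and distinct, that the $M_i$ are nonzero and of the same sign, and that $\widehat M(0)\neq1$. The last condition is regarded as true if some $\lambda_i$ vanishes. This covers the nonzero constant kernels of \cite{BM} and all generalized Maxwell solids, for which $M_i,\lambda_i>0$ and $\widehat M(0)<1$.

The functions $\phi$ and $\psi$ are $C^\infty$ near the origin, with $\phi(0)=\psi(0)=0$ and $\phi'(0)=\psi'(0)=1$. Our nonlinearity assumption is
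\begin{equation}\label{H}\tag{H}
\text{the span of the germs $\phi-\id$ and $\psi-\id$ is not $\{0\}$, and none of its nonzero elements is flat at $0$.}
\end{equation}
For analytic laws, \eqref{H} only says that $\phi$ and $\psi$ are not both linear. Under \eqref{H} the span has a basis $(\Gamma_l)_{1\le l\le d}$, $d\in\{1,2\}$, with
\begin{align*}
\Gamma_l(e)=e^{r_l}+O(e^{r_l+1}),\qquad r_1\ge2,\qquad r_2>r_1\ \text{ if }d=2 .
\end{align*}

Let $e=y_x$ be the strain, $v=y_t$ the velocity and $w=(w_1,\dots,w_N)$ the memory variables. Away from the support of the control, the equation becomes
\begin{align}\label{sys}
\sigma_x=v_t,\qquad v_x=e_t,\qquad \partial_tw_i=M_i\psi(e)-\lambda_iw_i,\qquad \sigma=\phi(e)-\sum_iw_i .
\end{align}
Problem \eqref{main} corresponds to $w(0)=0$. We write $U=(\sigma,v,w)$, and $c=\sqrt{\phi'(e)}$ for the wave speed. The \emph{linearized system} is \eqref{sys} with $\phi=\psi=\id$.

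By a solution we mean a function $y\in W^{2,\infty}$, with $y_x$ small, which satisfies the equation almost everywhere. Then $U$ is a Lipschitz solution of a symmetric hyperbolic system. By the usual $L^2$ estimate, it is uniquely determined by the initial state and by $u$ or, on an interval, by the boundary values of $y$. Existence will be part of our conclusions.

\begin{definition}\label{def}
A solution of \eqref{main} is at rest at time $T$ if $y(T)=y_t(T)=0$ and
\begin{align*}
\int_0^Te^{\lambda_it}\,\psi\big(y_x(t,x)\big)_x\,dt=0,\qquad x\in\TT,\ 1\le i\le N .
\end{align*}
\end{definition}

Equivalently, the extensions of $y$ and $u$ by zero solve \eqref{main} for all $t>0$. For the equation of \cite{BM}, this is the final condition in the memory-type null controllability considered there.

In the next two theorems, $C_*$ is a constant depending only on $N$, $r_1$ and $r_d$.

\begin{theorem}\label{thmA}
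Assume \eqref{H}. Let $\omega\subset\TT$ be open and nonempty, and let $T\ge2\pi C_*$. There is $\delta>0$ such that, whenever $\|y^0\|_{C^6(\TT)}+\|y^1\|_{C^5(\TT)}<\delta$, there exists $u\in L^\infty((0,T)\times\omega)$ for which \eqref{main} has a solution at rest at time $T$.
\end{theorem}

\begin{theorem}\label{thmB}
Assume \eqref{H}. Let $L>0$ and $T\ge C_*L$. There is $\delta>0$ such that, whenever
\begin{align}\label{data}
\|y^0\|_{C^6[0,L]}+\|y^1\|_{C^5[0,L]}+\|w^0\|_{C^5[0,L]}<\delta,
\end{align}
system \eqref{sys} has a solution on $(0,T)\times(0,L)$ with
\begin{align*}
(y,y_t,w)(0)=(y^0,y^1,w^0),\qquad (y,y_t,w)(T)=0 .
\end{align*}
Moreover, any two states satisfying \eqref{data} are joined by a solution in time $2T$.
\end{theorem}

In Theorem \ref{thmB} the controls are the boundary values $y(t,0)$ and $y(t,L)$. Together with the negative result for linear laws, recalled in Proposition \ref{neg}, Theorem \ref{thmA} settles the analytic case.

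\begin{corollary}\label{cor}
Let $\phi,\psi$ be analytic and let $\omega$ be open, nonempty and not dense in $\TT$. There is a time in which all sufficiently small smooth data for \eqref{main} can be driven to rest if and only if $\phi$ and $\psi$ are not both linear.
\end{corollary}

From now on, $C$ denotes constants which may depend on $M,\phi,\psi,L,T$. They never depend on the data or on the parameters $n,\nu,\eps,\varsigma$ introduced below.

\section{Characterization of the control problem: the slow modes}\label{s3}

\subsection{Spectral analysis}

The function $\widehat M$ is strictly monotone between its poles. Hence $\widehat M(s)=1$ has $N$ simple real roots $s_1,\dots,s_N$, all different from zero by assumption. The equation
\begin{align}\label{char}
\widehat M(a)+z^2a^2=1
\end{align}
therefore has solutions $a_j(z)=s_j+O(z^2)$ which are holomorphic and even near $z=0$. For a constant kernel, and $1/z$ an integer multiple of $\sqrt{-1}$, \eqref{char} is the characteristic equation of \cite{BM}. In that case $a_1$ describes the eigenvalues accumulating at $M$. We shall instead replace $z$ by the Volterra operator
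\begin{align*}
Jf(x)=\int_0^xf(x')\,dx',\qquad x\in[0,L].
\end{align*}

Fix $z_0\in(0,1]$ so small that the finitely many germs defined below from $M,\phi,\psi$ are holomorphic and bounded in the disc $|z|<z_0$. Let $F=\sum F_iz^i$ be bounded and holomorphic in this disc, with real coefficients. For $i\ge k$, the norm of $J^i$ on $C^k[0,L]$ is at most $C_k^{i+1}/(i-k)!$. Hence $F(J)=\sum F_iJ^i$ is bounded on every $C^k[0,L]$, with norm at most $C_k\sup|F|$, and $F\mapsto F(J)$ is multiplicative.

Let $\E$ be the space of the entire functions $f=F(J)1=\sum F_ix^i/i!$, with the norm $\|f\|_\E=\sup|F|$. The operators $F(J)$ act boundedly on $\E$, and
\begin{align}\label{E}
\|f^{(i)}\|_{C^0[0,L]}\le Cz_0^{-i}\|f\|_\E,\qquad \Big\|\sum_{i<\nu}f_i\frac{x^i}{i!}\Big\|_\E\le\sum_{i<\nu}|f_i| .
\end{align}
By Montel's theorem, closed balls of $\E$ are compact in $C^5[0,L]$. On such a ball, convergence in $C^5$ is the same as convergence of each Taylor coefficient.

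We set $A_j=a_j(J)$ and define the \emph{slow modes} of a solution by
\begin{align}\label{W}
W_j=\sum_i(A_j+\lambda_i)^{-1}w_i-Jv-A_jJ^2e,\qquad 1\le j\le N .
\end{align}
The Cauchy matrix $\big(1/(s_j+\lambda_i)\big)$ is invertible. Thus there is a matrix $\mathcal C$ of bounded holomorphic functions such that
\begin{align}\label{Winv}
w=\mathcal C(J)\big(W_j+Jv+A_jJ^2e\big)_{1\le j\le N}.
\end{align}

Write $\phi-\id=\sum_l\phi_l\Gamma_l$ and $\psi-\id=\sum_l\psi_l\Gamma_l$, and put
\begin{align*}
B_{jl}(z)=\psi_l\big(1-z^2a_j(z)^2\big)-\phi_l .
\end{align*}
Since $(\phi_1,\psi_1)\ne(0,0)$ and $s_j\neq0$, the function $G_j(z)=z^2/B_{j1}(z)$ is holomorphic near the origin.

We call $h=(h_0,h_1)=(\sigma,v)|_{x=0}$ the \emph{Cauchy data} of a solution, and we let
\begin{align*}
\LL_jh=\int_0^Te^{-tA_j}\big(h_0(t)1+h_1(t)A_jx\big)\,dt\ \in\E .
\end{align*}

\begin{lemma}\label{ident}
Every Lipschitz solution of \eqref{sys} on $[0,T]\times[0,L]$ satisfies
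\begin{align}\label{mom}
e^{-TA_j}W_j(T)=W_j(0)+\LL_jh+\sum_lB_{jl}(J)\int_0^Te^{-tA_j}\Gamma_l(e(t))\,dt ,
\end{align}
and the corresponding identity on shorter time intervals. Moreover, for every $f\in\E^N$, the linearized system has a smooth solution with zero Cauchy data such that $W_j(t)=e^{tA_j}f_j$ and $\|e(t)\|_\E\le C\|f\|_\E$ on $[0,T]$.
\end{lemma}

\begin{proof}
We have $Jv_t=\sigma-h_0$ and $J^2e_t=Jv-h_1x$. We also have $-\lambda_i(A_j+\lambda_i)^{-1}=A_j(A_j+\lambda_i)^{-1}-1$. Therefore
\begin{align*}
\partial_tW_j=A_jW_j+h_0+h_1A_jx+A_j^2J^2e+\widehat M(A_j)\psi(e)-\phi(e).
\end{align*}
By \eqref{char}, $\widehat M(A_j)=1-A_j^2J^2$. So the last three terms add up to $\sum_lB_{jl}(J)\Gamma_l(e)$, and \eqref{mom} follows.

For the second assertion, fix $j$ and $e^0\in\E$. The functions
\begin{align*}
e=e^{tA_j}e^0,\qquad v=A_jJe,\qquad\sigma=A_j^2J^2e,\qquad w_i=M_i(A_j+\lambda_i)^{-1}e
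\end{align*}
solve the linearized system with zero Cauchy data. By \eqref{char}, $W_{j'}=0$ for $j'\neq j$, while $W_j=-(\widehat M'(A_j)+2A_jJ^2)e$. The last operator is invertible because $\widehat M'(s_j)\ne0$. It remains to sum over $j$.
\end{proof}

Identity \eqref{mom} gives a short proof of the known obstruction for linear laws (compare \cite{IP,BM}).

\begin{proposition}\label{neg}
Let $\phi=\psi=\id$ and $y^0=0$. If a solution of \eqref{main} is at rest at some time, then $y^1$ is analytic on every interval disjoint from $\omega$.
\end{proposition}

\begin{proof}
Identify a closed subinterval with $[0,L]$. At the final time $e=v=0$ and the $w_i$ are constant, so $W_1(T)\in\E$. The nonlinear terms in \eqref{mom} are absent, and hence $-Jy^1=W_1(0)\in\E$.
\end{proof}

\subsection{The sideways problem}

As in \cite{LR}, we use the Cauchy data as unknowns and solve \eqref{sys} in the direction of $x$. For $0\le a\le b\le T$, let
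\begin{align*}
\Tr(a,b)=\big\{(t,x):\ 0\le x\le L,\ \ a-2L+\tfrac32x\le t\le b+2L-\tfrac32x\big\},\qquad d_\pm=\partial_x\pm c^{-1}\partial_t .
\end{align*}

\begin{lemma}\label{side}
Let $h\in C^\infty[a-2L,b+2L]$ and $w^*\in C^\infty[0,L]$ be small enough in $C^1$. Then \eqref{sys} has a unique smooth solution in $\Tr(a,b)$ with Cauchy data $h$ and $w(a)=w^*$. It depends continuously on $(h,w^*)$ in $C^\infty$. If $k\le3$ and $\|h\|_{C^k}+\|w^*\|_{C^k}\le1$, then
\begin{align}\label{sa}
\|U\|_{C^k}\le C\big(\|h\|_{C^k}+\|w^*\|_{C^k}\big).
\end{align}
If in addition $\|h\|_{C^{k+1}}\le1$, every smooth solution $\bar U$ of the linearized system satisfies
\begin{align}\label{sb}
\|U-\bar U\|_{C^k}\le C\Big(\|h-\bar h\|_{C^k}+\|W(a)-\bar W(a)\|_{C^k}+\big(\|h\|_{C^{k+1}}+\|w^*\|_{C^k}\big)^2\Big).
\end{align}
For the linearized system, existence and \eqref{sa} hold without smallness.
\end{lemma}

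\begin{proof}
The first two equations in \eqref{sys} are equivalent to
\begin{align}\label{diag}
d_\pm\sigma\mp c\,d_\pm v=\mp c^{-1}\sum_i\big(M_i\psi(e)-\lambda_iw_i\big).
\end{align}
Let $|\cdot|_{k,x}$ be the $C^k$ norm in $t$ on the section of $\Tr(a,b)$ at $x$. Suppose that $|U|_{1,x}$ is small. The differential equation for $w$ and its $x$-derivative give
\begin{align*}
|w|_{k+1,x}\le C_k\big(|w^*(x)|+|\sigma|_{k,x}\big),\qquad |w_x|_{0,x}\le C\big(|w^*_x(x)|+|v|_{1,x}\big).
\end{align*}
In particular $d_\pm c$ is bounded and $c\ge2/3$. Thus the characteristics of $d_\pm$, followed towards $x=0$, stay in $\Tr(a,b)$. We apply $\partial_t^k$ to \eqref{diag}, estimate the products by interpolation, and integrate along characteristics. This gives
\begin{align}\label{gron}
|(\sigma,v)|_{k,x}\le C_k\Big(\|h\|_{C^k}+\int_0^x\big(|(\sigma,v)|_{k,x'}+|w^*(x')|\big)\,dx'\Big).
\end{align}
For $k=1$, Gronwall's lemma shows that the smallness persists up to $x=L$. Existence, uniqueness and continuous dependence now follow by the classical iteration along characteristics (see \cite{Li}), in which $w$ is a lower order term. Derivatives in $x$ are estimated inductively from $\sigma_x=v_t$, $v_x=e_t$ and the equation for $w$. This proves \eqref{sa}.

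The difference $U-\bar U$ solves the linearized system with the sources $\partial_t(e-\phi(e))$ and $M_i(\psi(e)-e)$. By \eqref{gron} and \eqref{sa}, their contribution to the $C^k$ estimate is bounded by the quadratic term in \eqref{sb}. So we obtain \eqref{sb} with $w(a)-\bar w(a)$ in place of $W(a)-\bar W(a)$. To conclude, we use \eqref{Winv}, in which the terms containing $v$ and $e$ are integrated in $x$. For $k=0$, they are absorbed in \eqref{gron} by Gronwall's lemma. For $k\ge1$, they are bounded by the estimate of order $k-1$.
\end{proof}

Take $a=b=T$, $\bar U=0$ and $k=0$ in \eqref{sb}, and absorb the quadratic term. We find that, for small solutions,
\begin{align}\label{rest}
h=0\ \text{ on }[T-2L,T+2L]\quad\Longrightarrow\quad\|U(T)\|_{C^0}\le C\|W(T)\|_{C^0}.
\end{align}
Our task is therefore to make the right-hand side of \eqref{mom} vanish.

\section{The linear moment problem}\label{s4}

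The first lemma suppresses the linear effect of given Cauchy data.

\begin{lemma}\label{kill}
There is an absolute constant $C_0$ with the following property. Let $n\ge4$, and let $h\in C^\infty[0,T]$ vanish for $t\ge T/3$, with $\|h\|_{C^0}\le1$. Then there is a smooth $\tilde h$, supported in $[T/3,2T/3]$ and depending linearly and continuously on $h$, such that
\begin{align*}
\|\partial_t^i\tilde h\|_{C^0}\le CC_0^n\Big(\frac nT\Big)^i\quad(0\le i\le n),\qquad \int_0^T(h+\tilde h)\,dt=0,\qquad\|\LL_j(h+\tilde h)\|_{C^5}\le\frac{C^n}{n!}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\Xi$ be smooth, equal to $1$ for $t\le T/3$ and to $0$ for $t\ge2T/3$, with $|\Xi^{(i)}|\le(C_1n/T)^i$ for $i\le2n$. Such a cutoff exists with an absolute constant $C_1\geq1$: convolve a step function with $2n$ mollifiers of width proportional to $T/n$. Let $V$ be the $n$-fold primitive of $h$ from $t=0$, and define $\tilde h=\partial_t^n(\Xi V)-h$.

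For $t\ge T/3$, $V$ is a polynomial of degree less than $n$, and $|V^{(k)}|\le CT^{n-1-k}/(n-1-k)!$ for $k<n$. Hence, for $i\le n$,
\begin{align*}
|\partial_t^i\tilde h|\le C\sum_{k<n}\binom{n+i}{k}\Big(\frac{C_1n}T\Big)^{i+1}\frac{(C_1n)^{n-1-k}}{(n-1-k)!}\le C4^ne^{C_1n}\Big(\frac{C_1n}{T}\Big)^{i+1}.
\end{align*}
This is the first estimate. The mean of $\partial_t^n(\Xi V)$ is zero. Finally,
\begin{align*}
\int_0^Te^{-tA_j}\partial_t^n(\Xi V)\,dt=A_j^n\int_0^Te^{-tA_j}\,\Xi V\,dt,
\end{align*}
where $A_j$ is bounded on $C^5$ and $|V|\le T^n/n!$.
\end{proof}

The second lemma produces elements of $\E^N$ approximately, with a quantified cost. Fix $\vartheta\geq0$, supported in $[T/3,2T/3]$, with $\int\vartheta=1$ and $|\vartheta^{(i)}|\le C^{i+1}(i!)^2$.

\begin{lemma}\label{reach}
For every $\nu\ge3$ there is a linear map $F\mapsto h=\mathcal R_\nu F$, from $\E^N$ to smooth Cauchy data supported in $[T/3,2T/3]$, such that $\int h_1\,dt=0$ and
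\begin{align*}
\|h\|_{C^4}\le C^\nu\nu^{2N\nu}\|F\|_\E,\qquad\|\LL_jh-F_j\|_{C^5}\le C^\nu\nu^{-2\nu}\|F\|_\E .
\end{align*}
It depends only on finitely many Taylor coefficients of $F$.
\end{lemma}

\begin{proof}
Let $\widehat f(s)=\int e^{-st}f(t)\,dt$. Then $\LL_jh$ corresponds to the function $\widehat h_0(a_j(z))+za_j(z)\widehat h_1(a_j(z))$. Write the function corresponding to $F_j$ as $F_j^0(z^2)+zF_j^1(z^2)$. Set $Z(s)=(1-\widehat M(s))/s^2$, so that $Z(a_j(z))=z^2$.

Recall that $s_j\neq0$ and $\widehat\vartheta(s_j)>0$. Let $\Pi_0$ and $\Pi_1$ be the polynomials of degree less than $N\nu$ which agree to order $\nu$, at each $s_j$, with
\begin{align*}
\frac{F_j^0(Z(s))}{\widehat\vartheta(s)}\qquad\text{and}\qquad\frac{F_j^1(Z(s))}{s^2\,\widehat\vartheta(s)},
\end{align*}
respectively. Hermite's integral formula, on fixed small circles around the $s_j$, shows that their coefficients are bounded by $C^\nu\|F\|_\E$. We take
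\begin{align*}
h_0=\Pi_0(\partial_t)\vartheta,\qquad h_1=\partial_t\Pi_1(\partial_t)\vartheta .
\end{align*}
The first estimate follows from the bounds on the derivatives of $\vartheta$. The difference $\LL_jh-F_j$ corresponds to a holomorphic function which is bounded by $C^\nu\|F\|_\E$ and vanishes to order $2\nu$ at $z=0$. Its $C^5$ norm is therefore at most $C^\nu\|F\|_\E/(2\nu-5)!$.
\end{proof}

\section{Construction of the fronts}\label{s5}

\subsection{Adapted variables}

Let $m_i=M_i\psi'/\phi'$, $m=\sum_im_i$ and $m_0=m(0)$. For a smooth solution of \eqref{sys}, set
\begin{align*}
P=e_t+ce_x,\qquad Q=e_t-ce_x,\qquad\zeta_i=\partial_x^2w_i-m_i(e)e_t,\qquad\zeta=\sum_i\zeta_i .
\end{align*}
Then $e_{tt}-(c^2e_x)_x+me_t+\zeta=0$. Consequently, for any smooth function $\Gamma$ and $\gamma=\Gamma'/c^2$,
\begin{align}\label{null}
\partial_x^2\,\Gamma(e)=\partial_t(\gamma e_t)-\gamma'PQ+\gamma\,(me_t+\zeta).
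\end{align}
Let $\ell_0,\dots,\ell_N$ be the functions of $e$ which vanish at $0$ and satisfy $\ell_0'=\sqrt c\,m/2$ and $\ell_i'=m_i(m-\lambda_i)$. Define
\begin{align*}
p=\sqrt c\,P+\ell_0(e),\qquad q=\sqrt c\,Q+\ell_0(e),\qquad\xi_i=\zeta_i-\ell_i(e).
\end{align*}
We have $(\partial_t+c\partial_x)e=P$ and
\begin{align*}
(\partial_t+c\partial_x)Q=-\frac{c'}{2c}(P-Q)Q-\frac m2(P+Q)-\zeta .
\end{align*}
Passing from $Q$ to $q$ removes $P$ from the right-hand side; this is the device of Lax \cite{Lax}. The computation for $p$ is symmetric. Using also \eqref{null} with $\Gamma=M_i\psi$, we obtain the closed system
\begin{align}
&e_t=\frac{p+q-2\ell_0}{2\sqrt c},\qquad e_x=\frac{p-q}{2c^{3/2}},\qquad\partial_t\xi_i=-m_i'PQ+m_i\zeta-\lambda_i\zeta_i,\label{e1}\\
&d_+q=\Theta(e,q,\xi),\qquad d_-p=-\Theta(e,p,\xi),\qquad\Theta(e,q,\xi)=\frac1{\sqrt c}\Big(\frac{c'}{2c}Q^2-\frac m2Q-\zeta\Big).\label{e2}
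\end{align}
Notice that $\Theta_q(0)=-m_0/2$, and that the linear part of $\partial_t\xi$ involves only $e$ and $\xi$.

\subsection{The Cauchy data}

We shall use $K=dN$ fronts, issued from $x=0$ at the times $t_k=(3k+1)L$, $1\le k\le K$. Put $T_1=t_K+5L$ and $T_2=T_1+2L$. Fix $\varrho>0$ such that the $K$ numbers $e^{-3Ls_j}\varrho^{\,r_l-2}$ are distinct. Only finitely many values of $\varrho$ are excluded.

Let $\rho_\varsigma$ be a standard mollifier supported in $[-\varsigma,\varsigma]$, and let $b_0\in C_c^\infty(-1,1)$ satisfy $b_0(0)=1$. For small $\eps>0$ and $0<\eta,\varsigma<\min(1,L/2)$, define
\begin{align*}
H_k(t)=\int_{-\infty}^t\rho_{\eps\varsigma}(s-t_k)\,ds,\qquad b(t)=\sum_k\varrho^k\,b_0\Big(\frac{t-t_k}{\eta}\Big),
\end{align*}
\begin{align*}
\mathcal G_\varsigma=\big\{\rho_\varsigma*\hat g:\ \|\hat g\|_{L^\infty}\le1,\ \operatorname{supp}\hat g\subset[t_1,t_K+3L]\big\}.
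\end{align*}
The set $\mathcal G_\varsigma$ is convex, and compact in $C^\infty$. Its elements will be the incoming waves. The functions $H_k$ are regularized jumps, and the pulses $b$ prestress the material along the fronts. The parameter $\eta$ will be fixed in the proof of Proposition \ref{front}. Constants may depend on it, except those denoted by $C'$.

Let $(y^0,y^1,w^0)$ be smooth and satisfy \eqref{data} with $\delta\le\eps^3$. Let $g\in\mathcal G_\varsigma$, and let $\mu\in\RR^N$ satisfy $|\mu|\le\eps^{3/2}$. The constant $\mu$ is needed only on the torus. Extend the data to $\RR$ with compact support, and solve the ordinary Cauchy problem for \eqref{sys} on $|t|\le3L$. This free solution is $O(\delta)$ in $C^4$. Let $p^{\rm in},q^{\rm in}$ be the traces of its variables $p,q$ at $x=0$, multiplied by a cutoff which equals $1$ on $[-2L,2L]$ and is supported in $(-3L,3L)$. We prescribe
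\begin{align}\label{pq}
p(t,0)=p^{\rm in}+\eps\eta\,g,\qquad q(t,0)=q^{\rm in}+\eps\eta\sum_kH_k+2\eps b' .
\end{align}
At $x=0$, the first two relations in \eqref{e1} and the equations
\begin{align*}
\partial_tw_i=M_i\psi(e)-\lambda_iw_i,\qquad\partial_t(\partial_xw_i)=M_i\psi'(e)e_x-\lambda_i\partial_xw_i,\qquad v_t=c^2e_x-\sum_i\partial_xw_i
\end{align*}
form a system of ordinary differential equations for $(e,w,w_x,v)$. We solve it with the initial values given by the state $(y^0,y^1,w^0-\mu)$. We then multiply the resulting pair $(\sigma,v)$ by a fixed cutoff which passes from $1$ to $0$ on $[T_1-L,T_1]$, and call the result $h^I$. Clearly $\|h^I\|_{C^1}\le C\eps$.

Let $U$ be the solution in $\Tr(0,T_2)$ with Cauchy data $h^I$ and $w(0)=w^0-\mu$. By uniqueness, $U$ coincides in $\Tr(0,0)$ with the free solution in which $w_i$ is replaced by $w_i-\mu_ie^{-\lambda_it}$. Thus it takes the initial state $(y^0,y^1,w^0-\mu)$. By uniqueness for ordinary differential equations, \eqref{pq} holds for $t\le T_1-L$. Afterwards, every derivative of $h^I$ is $O(\eps)$. Therefore
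\begin{align}\label{trace}
\|p(\cdot,0)-\eps\eta g\|_{C^2}+\Big\|q(\cdot,0)-\eps\eta\sum_kH_k\Big\|_{C^2}\le C\eps,\qquad\|U\|_{C^1}\le C\eps .
\end{align}

Define $\alpha$ and $\beta$ by $d_-\alpha=d_+\beta=0$ and $\alpha=\beta=t$ at $x=0$. Then $\alpha=t+x+O(\eps)$ and $\beta=t-x+O(\eps)$ in $C^1$. The $k$-th front is the curve $t=\tau_k(x)$ on which $\beta=t_k$. We put
\begin{align*}
\chi_k(x)=\alpha(\tau_k(x),x),\qquad\mathbf g=\big((g\circ\chi_k)\,\chi_k'\big)_{1\le k\le K}.
\end{align*}
Since $\chi_k(0)=t_k$ and $\chi_k'=2+O(\eps)$, the intervals $\chi_k([0,L])$ are disjoint and lie in $[t_1,t_K+3L]$.

\subsection{The effect of the fronts on the memory}

Consider the vector $D$ with the $K$ components
\begin{align*}
D_{jl}=\eps^{-r_l}\int_0^{T_2}e^{-tA_j}\Gamma_l(e(t))\,dt,
\end{align*}
and the $K\times K$ matrix
\begin{align*}
\KK_{(j,l),k}(x)=r_l(r_l-1)\,\eta^2\,e^{-s_j(t_k+x)}\Big(\frac{e(\tau_k(x),x)}{\eps}\Big)^{r_l-2}.
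\end{align*}

\begin{proposition}\label{front}
There is $\eta>0$ such that the following holds for all small $\eps$, uniformly in $\varsigma$, $g$, $\mu$ and the data. We have $\|w(T_2)\|_{C^3}\le C\eps$, $\|D\|_{C^3}\le C$ and
\begin{align}\label{holo}
\big\|D'''-\KK\mathbf g-R\big\|_{C^0}\le C\eps,
\end{align}
where $R$, $\KK$ and $\KK^{-1}$ are bounded by $C$ in $W^{1,\infty}(0,L)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the matrix $\KK$.} The function $b$ is bounded by $C'$ and has $L^1$ norm at most $C'\eta$. The differential equations at $x=0$ therefore give
\begin{align*}
\|h^I-\eps(b,-b)\|_{C^0}\le C'\eta\eps+C\eps^{3/2}.
\end{align*}
Let $\bar U$ solve the linearized system with Cauchy data $\eps(b,-b)$ and $\bar w(0)=0$. Compare it with the function $\sigma=-v=\eps e^{-m_0x/2}b(t-x)$, $w=0$, writing $e=\sigma+\sum w_i$ in \eqref{diag}. This function satisfies the linearized equation along $d_+$ exactly. In the other equations it leaves residuals bounded by $C'\eps|b(t-x)|$, whose integrals along the corresponding characteristics are at most $C'\eta\eps$. Hence it differs from $\bar U$ by at most $C'\eta\eps$. By \eqref{sb} with $k=0$,
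\begin{align*}
\big|e(\tau_k(x),x)/\eps-\varrho^ke^{-m_0x/2}\big|\le C'\eta+C\eps^{1/2}.
\end{align*}
After dividing each row of $\KK$ by a positive smooth function of $x$, we obtain the Vandermonde matrix $\big((e^{-3Ls_j}\varrho^{\,r_l-2})^k\big)$, up to an error $C'\eta+C\eps^{1/2}$. We fix $\eta$ so small that $\KK^{-1}$ is uniformly bounded for small $\eps$. The Lipschitz bounds on $\KK$ and $\KK^{-1}$ follow from \eqref{trace}.

\emph{Step 2: an identity.} By \eqref{trace} and \eqref{e1}, the functions $e,p,q,\xi,\xi_t$ are $O(\eps)$. Let $\mathcal S_r$ be the class of smooth functions $Z(t,e,p,q,\xi)$ which vanish to order $r$ at $(e,p,q,\xi)=0$. By \eqref{e1} and \eqref{e2}, the quantities $e_t$, $e_x$, $\xi_t$, $d_-p$, $d_+q$ belong to $\mathcal S_1$. Moreover $p_x=c^{-1}p_t+d_-p$ and $q_x=-c^{-1}q_t+d_+q$. The chain rule gives, for $Z\in\mathcal S_r$,
\begin{align}\label{key}
\partial_xZ=\partial_t(c^{-1}Z)-2c^{-1}Z_q\,q_t+Z_\xi\cdot\xi_x+Y,\qquad Y\in\mathcal S_r .
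\end{align}
No derivative of $p$ appears outside the exact time derivative.

\emph{Step 3: bounds on $q_t$ and $\xi_x$.} Differentiating \eqref{e2} in $t$, we get
\begin{align}\label{qt}
d_+q_t=\Big(-\frac{m_0}2+O(\eps)\Big)q_t+\Theta_e\,e_t+\Theta_\xi\cdot\xi_t .
\end{align}
Hence $|q_t|\le C(|q_t(\beta,0)|+\eps)$. For a function $G$ on $\Tr(0,T_2)$, let
\begin{align*}
\|G\|_*=\|G\|_{L^\infty}+\sup_x\int\big(|G_t|+|G_x|\big)\,dt .
\end{align*}
Since each $H_k$ has total variation one, \eqref{trace} and \eqref{e2} show that $\|q\|_*\le C\eps$.

By \eqref{e1}, $\partial_t\xi$ is a linear function of $(e,\xi)$ plus an element of $\mathcal S_2$. Also $\xi(0)=O(\delta)$ in $C^1$. We integrate in $t$, differentiate in $x$ and apply \eqref{key} to the quadratic part. Gronwall's lemma gives $\xi_x=O(\eps)$, and then
\begin{align}\label{xix}
\xi_x=\int_0^t\big(\mathsf a\,e_x+\mathsf B\,\xi_x\big)\,dt'+O(\eps^2),
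\end{align}
with a constant vector $\mathsf a$ and a constant matrix $\mathsf B$.

Now $\partial_x^2w_i=\xi_i+\ell_i(e)+m_ie_t$, so that $\|w(T_2)\|_{C^2}\le C\eps$. The Cauchy data vanish on the base of $\Tr(T_2,T_2)$, and \eqref{sa} gives $\|U\|_{C^2}\le C\eps$ there. Differentiating the same formula once more, we find $\|w(T_2)\|_{C^3}\le C\eps$. Thus
\begin{align}\label{ends}
\|U\|_{C^3}\le C\eps\quad\text{in }\Tr(0,0)\text{ and in }\Tr(T_2,T_2).
\end{align}

\emph{Step 4: structure of $\xi_x$, $q_t$ and $p$.} We say that $G$ is \emph{regular} if $G=G_1+G_2$, with $\|G_1\|_*\le C\eps$ and $\sup_x\int|G_2|\,dt\le C\eps^2$.

We have $e_x=v_t+\sum_i\partial_xw_i+O(\eps^2)$, and the functions $v$, $\partial_xw_i$ are $O(\eps)$ in $W^{1,\infty}$. So \eqref{xix} is a Volterra equation with constant coefficients whose forcing term is Lipschitz of size $\eps$, up to $O(\eps^2)$. Hence $\xi_x$ is regular.

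In \eqref{qt} we use $e_t=\frac12(d_+e+q-\ell_0(e))+O(\eps^2)$. The last two terms of \eqref{qt} become a linear combination of $d_+e$, $q$, $e$, $\xi$ with constant coefficients, up to $O(\eps^2)$. We solve \eqref{qt} by Duhamel's formula with the coefficient $-m_0/2$, and integrate the term $d_+e$ by parts. Integration along the characteristics is bounded for $\|\cdot\|_*$, since their flow is bi-Lipschitz. The term $O(\eps)q_t$ contributes at most $C\eps(|q_t(\beta,0)|+\eps)$. By \eqref{trace}, we conclude that
\begin{align}\label{qstr}
q_t=\eps\eta\,e^{-m_0x/2}\sum_k\rho_{\eps\varsigma}(\beta-t_k)+(\text{a regular function}).
\end{align}
Finally, $d_-p-\frac{m_0}2p$ is a linear function of $(e,\xi)$, up to $O(\eps^2)$. Therefore
\begin{align}\label{pstr}
p=\eps\eta\,e^{m_0x/2}g(\alpha)+p_1+O(\eps^2),\qquad\|p_1\|_{W^{1,\infty}}\le C\eps .
\end{align}

\emph{Step 5: time averages.} Let $f$ be smooth, $\Gamma=\Gamma_l$, $r=r_l$ and $I(x)=\int_0^{T_2}f(t)\Gamma(e)\,dt$. A function of $x$ will be called \emph{harmless} if it is the sum of a term $O(\eps^r)$ in $W^{1,\infty}$ and a term $O(\eps^{r+1})$ in $L^\infty$.

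By \eqref{key} and Step 3, $\int_0^{T_2}Y\,dt$ is harmless for $Y\in\mathcal S_r$. So is $\int_0^{T_2}GZ\,dt$ if $G$ is regular and $Z\in\mathcal S_{r-1}$. Indeed, $G_2$ contributes $O(\eps^{r+1})$, while
\begin{align*}
\partial_x(G_1Z)=\partial_t(c^{-1}G_1Z)+(\partial_xG_1-c^{-1}\partial_tG_1)Z+G_1\big(\partial_xZ-\partial_t(c^{-1}Z)\big)
\end{align*}
has a time integral of size $O(\eps^r)$ by \eqref{key}.

According to \eqref{null},
\begin{align*}
I''=\big[f\gamma e_t\big]_0^{T_2}+\int_0^{T_2}Z\,dt,\qquad Z=-f\gamma'PQ+f\gamma(me_t+\zeta)-f'\gamma e_t\in\mathcal S_r .
\end{align*}
In particular $\|I\|_{C^2}\le C\eps^r$. We differentiate once more and use \eqref{key}. The terms at $t=0$ and $t=T_2$ are harmless by \eqref{ends}. The terms containing $Y$, $\xi_x$ or the regular part of $q_t$ are harmless by the previous paragraph. By \eqref{qstr}, what remains of $I'''$ is
\begin{align}\label{sing}
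\eps\eta\,e^{-m_0x/2}\sum_k\int\big(-2c^{-1}Z_q\big)\,\rho_{\eps\varsigma}(\beta-t_k)\,dt .
\end{align}
Since $\gamma'=r(r-1)e^{r-2}+O(e^{r-1})$, we have
\begin{align*}
-2c^{-1}Z_q=2r(r-1)f\,e^{r-2}p+Z^0(t,e)+O(\eps^r),\qquad Z^0\in\mathcal S_{r-1},
\end{align*}
where $Z^0$ does not depend on $p,q,\xi$. The measure $\rho_{\eps\varsigma}(\beta-t_k)\,dt$ has mass $1+O(\eps)$ and is supported in $|t-\tau_k(x)|\le C\eps\varsigma$. On this set $g(\alpha)=g(\chi_k(x))+O(\eps)$, because $|g'|\le C/\varsigma$. The restrictions of $e$ and $p_1$ to the front are Lipschitz of size $\eps$. We insert \eqref{pstr} in \eqref{sing} and recall that $\chi_k'=2+O(\eps)$. Up to a harmless function,
\begin{align}\label{Ippp}
I'''=r(r-1)\,\eta^2\eps^2\sum_kf(t_k+x)\,e(\tau_k(x),x)^{r-2}\,\mathbf g_k(x).
\end{align}

\emph{Step 6: conclusion.} Write $e^{-ta_j(z)}=e^{-s_jt}+z^2f_1(t)+z^4F(t,z)$, with $f_1$ smooth and $F$ bounded and holomorphic in $z$. The first term gives the integral $I$ with $f=e^{-s_jt}$, and \eqref{Ippp} yields $\KK\mathbf g$. The second gives $J^2$ applied to a function which is $O(\eps^{r_l})$ in $C^2$. The third gives $J^4$ applied to a function which is $O(\eps^{r_l})$ in $C^0$. Both are $O(\eps^{r_l})$ in $C^4$. This proves \eqref{holo} and the bound on $D$.
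\end{proof}

\section{Controllability results}\label{s6}

To treat both theorems at once, we let the shift $\mu$ of the initial memory be determined by an equation $\mu=\mathfrak m(y,\mu)$. Here $\mathfrak m$ is continuous on a fixed neighbourhood of the origin in $C^1([0,T]\times[0,L])\times\RR^N$, and
\begin{align}\label{mm}
|\mathfrak m(y,\mu)|\le C\big(\delta+\|y\|_{C^1}+|\mu|\big)^{r_1}.
\end{align}
Let $\theta=1/(8Nr_1)$, and let $C_0\ge1$ be the constant of Lemma \ref{kill}. We choose $C_*=C_*(N,r_1,r_d)$ so that $T\ge C_*L$ implies
\begin{align}\label{T}
T\ge3(T_2+2L),\qquad C_0^{\,r_d}\Big(\frac{6r_dL}{\theta T}\Big)^\theta\le\frac12 .
\end{align}

\begin{proposition}\label{fix}
Assume \eqref{H} and $T\ge C_*L$. There are arbitrarily small $\delta>0$ with the following property. For all data satisfying \eqref{data} and every $\mathfrak m$ as above, there are $\mu\in\RR^N$ and a solution of \eqref{sys} on $(0,T)\times(0,L)$ such that
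\begin{align*}
(y,y_t,w)(0)=(y^0,y^1,w^0-\mu),\qquad(y,y_t,w)(T)=0,\qquad\mu=\mathfrak m(y,\mu).
\end{align*}
The resulting bound on $\|y\|_{W^{2,\infty}}+|\mu|$ tends to zero with $\delta$.
\end{proposition}

\begin{proof}
\emph{Step 1: the unknowns.} For a large integer $n$, let
\begin{align*}
\nu=\lceil\theta n\rceil,\qquad\eps=n^{-n/r_1},\qquad\delta=\eps^{r_1+1}.
\end{align*}
All the symbols $o(\cdot)$ below refer to $n\to\infty$ and are uniform in everything else. We shall use repeatedly that $C^n\eps^\kappa\to0$ and $C^nn^{-\kappa\nu}\to0$ for every $\kappa>0$.

Assume for the moment that the data are smooth, and fix $\varsigma$. The unknowns are
\begin{align}\label{set}
g\in\mathcal G_\varsigma,\qquad F\in\E^N\ \text{ with }\ \|F\|_\E\le\eps^{r_1}n^{3\nu/2},\qquad\mu\in\RR^N\ \text{ with }\ |\mu|\le\eps^{r_1}n^\nu .
\end{align}
They range over a convex compact subset of $C^0\times(C^5)^N\times\RR^N$. For large $n$ we have $|\mu|\le\eps^{3/2}$, so Section \ref{s5} provides $h^I$. Let $h^{II}$ be the corrector associated with $h^I|_{[0,T]}$ by Lemma \ref{kill}, and let
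\begin{align*}
h^{III}=\mathcal R_\nu F-\big(0,\,y^0(0)\vartheta\big),\qquad h=h^I+h^{II}+h^{III}.
\end{align*}
We have $(2N+\frac32)\nu\le\frac{7n}{16r_1}+4N$, whereas $\eps^{-1/2}=n^{n/(2r_1)}$. Hence Lemmas \ref{kill} and \ref{reach} give
\begin{align}\label{sizes}
\|h^{II}\|_{C^4}\le C^n\eps,\qquad\|h^{III}\|_{C^4}\le\eps^{3/2},\qquad\int_0^Th_1\,dt=-y^0(0).
\end{align}
Thus Lemma \ref{side} yields a smooth solution $U$ in $\Tr(0,T)$, with Cauchy data $h$ and $w(0)=w^0-\mu$, such that $\|U\|_{C^1}\le C^n\eps$. By \eqref{T}, it coincides in $\Tr(0,T_2)$ with the solution of Section \ref{s5}. The corresponding displacement is
\begin{align}\label{disp}
y(t,x)=y^0(0)+\int_0^th_1\,dt'+Je(t,x).
\end{align}

We evaluate the linear terms in \eqref{mom}. The contribution of $h^I+h^{II}$ is at most $C^n\eps/n!\le C^n\eps^{r_1+1}$. The error in Lemma \ref{reach} is at most $C^nn^{-\nu/2}\eps^{r_1}$. The data contribute $O(\delta)$. Therefore
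\begin{align}\label{lin}
W_j(0)+\LL_jh=F_j-\sum_i\mu_i(A_j+\lambda_i)^{-1}1+E_j,\qquad\|E_j\|_{C^5}=o(\eps^{r_1}).
\end{align}

\emph{Step 2: the nonlinear terms after time $T_2$.} In $\Tr(T_2,T)$ we compare $U$ with a solution $\bar U=U^a+U^b$ of the linearized system. The first part $U^a$ is given by Lemma \ref{ident} with $f_j=\LL_jh^I$. The second part $U^b$ has Cauchy data $h^{II}$ and vanishes near $t=T_2$. By \eqref{mom} on $[0,T_2]$ and Proposition \ref{front}, $\|W(T_2)-\bar W(T_2)\|_{C^3}\le C\eps^{3/2}$. Then \eqref{sb} with $k=3$ and \eqref{sizes} give
\begin{align}\label{late}
\|U-\bar U\|_{C^3}\le C\eps^{3/2}\quad\text{in }\Tr(T_2,T).
\end{align}

We claim that, for large $n$,
\begin{align}\label{band}
|\partial_x^i\bar e|\le C\eps\,C_0^n\Big(\frac{2n}T\Big)^i\quad\text{on }[T_2,T]\times[0,L],\qquad0\le i\le n .
\end{align}
For $U^a$ this follows from \eqref{E}, since $\|\LL_jh^I\|_\E\le C\eps$. As for $U^b$, its derivative $\partial_x^iU^b$ solves the linearized system and vanishes near $t=T_2$. Its Cauchy data are $\mathcal D^ih^{II}$, where
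\begin{align*}
\mathcal D(h_0,h_1)=(\partial_th_1,\ \partial_th_0+\mathcal Bh_0).
\end{align*}
Here $\mathcal Bh_0=\sum_i\partial_tw_i(\cdot,0)$ is computed from $h_0$ by the linear equation for $w$. So $\mathcal B$ is bounded on $C^0$, and it commutes with $\partial_t$ on functions vanishing for $t\le T/3$. Expanding $\mathcal D^i$ and using Lemma \ref{kill}, we get $\|\mathcal D^ih^{II}\|_{C^0}\le C\eps C_0^n(n/T+C)^i$. Now \eqref{band} follows from \eqref{sa} with $k=0$.

Let $r=r_l$. By \eqref{late} and \eqref{band}, $\Gamma_l(e)=\bar e^{\,r}+O(C^n\eps^{r+1/2})$ in $C^3[0,L]$, uniformly for $t\in[T_2,T]$. By Leibniz's rule,
\begin{align*}
|\partial_x^i(\bar e^{\,r})|\le C\eps^rC_0^{rn}(2rn/T)^i,\qquad i\le n .
\end{align*}
Let $\pi_l(t)$ be the Taylor polynomial of $\bar e^{\,r}(t,\cdot)$ at $x=0$, of degree less than $\nu$. Then $\|\pi_l(t)\|_\E\le C^nn^\nu\eps^r$ by \eqref{E}. Moreover, $\nu!\ge(\nu/3)^\nu$ and \eqref{T} give
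\begin{align*}
\|\bar e^{\,r}-\pi_l\|_{C^3}\le C\eps^rC_0^{rn}\nu^3\Big(\frac{6rLn}{\nu T}\Big)^\nu\le C\nu^3\,2^{-n}\eps^r .
\end{align*}
Consequently, in $C^3[0,L]$,
\begin{align}\label{nl}
\int_0^Te^{-tA_j}\Gamma_l(e)\,dt=\eps^{r_l}D_{jl}+\int_{T_2}^Te^{-tA_j}\pi_l(t)\,dt+o(\eps^{r_l}).
\end{align}

\emph{Step 3: the fixed point.} We write the error in \eqref{lin} as
\begin{align*}
E_j=E_j(0)+E_j'(0)x+B_{j1}(J)\,G_j(J)E_j'',\qquad\|G_j(J)E_j''\|_{C^3}=o(\eps^{r_1}).
\end{align*}
Inserting \eqref{lin} and \eqref{nl} in \eqref{mom}, we obtain
\begin{align}\label{red}
e^{-TA_j}W_j(T)=F_j+F_j^\sharp+\sum_l\eps^{r_l}B_{jl}(J)\widetilde D_{jl},\qquad\|F^\sharp\|_\E\le C^nn^\nu\eps^{r_1},\quad\|\widetilde D-D\|_{C^3}=o(1).
\end{align}
Here $F^\sharp$ collects the terms containing $\mu$ explicitly, the integrals of the $\pi_l$ and the affine part of $E_j$. The vector $\widetilde D$ is $D$ plus the normalized error in \eqref{nl} and, for $l=1$, plus $\eps^{-r_1}G_j(J)E_j''$. Both depend continuously on the unknowns.

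Let $S=\widetilde D'''-\KK\mathbf g$. By Proposition \ref{front}, $S=R+o(1)$ uniformly on $[0,L]$, with $R$ in a fixed bounded subset of $W^{1,\infty}$. We can therefore fix a Bernstein polynomial operator $\Pi$, of degree independent of $n$, such that for large $n$
\begin{align*}
\hat{\mathbf g}:=-\KK^{-1}(S-\Pi S)\quad\text{satisfies}\quad\|\hat{\mathbf g}_k\|_{C^0}\le1\quad\text{for all }k.
\end{align*}
Since $\widetilde D'''=\Pi S+\KK(\mathbf g-\hat{\mathbf g})$, we have
\begin{align*}
\widetilde D=\Lambda+J^3\big[\KK(\mathbf g-\hat{\mathbf g})\big],
\end{align*}
where $\Lambda$ is a vector of polynomials with bounded degree and bounded coefficients.

Define $\hat g$ by $(\hat g\circ\chi_k)\chi_k'=\hat{\mathbf g}_k$ on the disjoint intervals $\chi_k([0,L])$, and by zero elsewhere. Then $|\hat g|\le1$, because $\chi_k'\ge1$. Consider the map
\begin{align*}
(g,F,\mu)\longmapsto\Big(\rho_\varsigma*\hat g,\ \ \Big(-F_j^\sharp-\sum_l\eps^{r_l}B_{jl}(J)\Lambda_{jl}\Big)_j,\ \ \mathfrak m(y,\mu)\Big).
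\end{align*}
Its second component has norm at most $C^nn^\nu\eps^{r_1}$ in $\E^N$. By \eqref{mm}, its third component is at most $C^n\eps^{r_1}$. So, for $n$ large and independently of $\varsigma$, it maps the set \eqref{set} into itself. We now fix such an $n$.

The map is continuous. Indeed, $h$ and $U$ depend continuously on the unknowns in $C^\infty$. Hence so do $\chi_k$ in $C^1$, $S$ in $C^0$ and $\hat g$ in $L^1$. Schauder's theorem provides a fixed point. For it, \eqref{red} becomes
\begin{align}\label{fp}
e^{-TA_j}W_j(T)=\sum_l\eps^{r_l}B_{jl}(J)\,J^3\big[\KK(\mathbf g-\hat{\mathbf g})\big]_{jl},\qquad g=\rho_\varsigma*\hat g .
\end{align}

\emph{Step 4: the limit $\varsigma\to0$.} The primitive $G(t)=\int_{-\infty}^t(g-\hat g)$ satisfies $|G|\le C\varsigma$, and $\mathbf g_k-\hat{\mathbf g}_k=(G\circ\chi_k)'$. Since $\KK$ is uniformly Lipschitz, an integration by parts gives $\|J[\KK(\mathbf g-\hat{\mathbf g})]\|_{C^0}\le C\varsigma$. By \eqref{fp} and \eqref{rest}, $\|U(T)\|_{C^0}\le C\varsigma$. By \eqref{sizes} and \eqref{disp}, also $\|y(T)\|_{C^0}\le C\varsigma$.

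The bounds $\|y\|_{C^2}+\|U\|_{C^1}\le C^n\eps$ do not depend on $\varsigma$. We let $\varsigma\to0$. If the data are not smooth, we replace them at the same time by smooth approximations satisfying \eqref{data}. Along a subsequence, $\mu$ converges, $U$ converges uniformly and $y$ converges in $C^1$. The limit is a solution with all the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The first assertion is Proposition \ref{fix} with $\mathfrak m=0$. Reversing time in \eqref{sys} replaces $(M_i,\lambda_i)$ by $(-M_i,-\lambda_i)$, and this preserves our assumptions. Hence, after reducing $\delta$, every state satisfying \eqref{data} can also be reached from zero in time $T$. We concatenate the two solutions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
We choose the origin of $\TT$ and $L<2\pi$ so that the arc $[L,2\pi]$ is contained in $\omega$. We shall apply Proposition \ref{fix} on $[0,L]$ with $w^0=0$, and extend the solution to the arc.

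Let $\mathcal X$ be a linear extension operator from $[0,L]$ to $\TT$, bounded on $C^0$, $C^1$ and $W^{2,\infty}$. Let $\theta_0$ be smooth, equal to $1$ near $t=0$ and to $0$ near $t=T$. Choose $\theta_1,\dots,\theta_N\in C_c^\infty(0,T)$ such that $M_i\int e^{\lambda_it}\theta_k\,dt=\delta_{ik}$. For small $(y,\mu)\in C^1\times\RR^N$, set
\begin{align*}
Y=\mathcal Xy+\theta_0(t)\big[(y^0-\mathcal Xy^0)+t\,(y^1-\mathcal Xy^1)\big],\qquad\tilde e=Y_x+\sum_k\theta_k(t)\,\mathsf b_k(x),
\end{align*}
where $\mathcal X$ acts on the restrictions to $[0,L]$. We take $\mathsf b=0$ on $(0,L)$. For $x\in[L,2\pi]$, we let $\mathsf b(x)\in\RR^N$ be the unique small solution, given by the implicit function theorem, of
\begin{align}\label{const}
M_i\int_0^Te^{\lambda_it}\psi\big(\tilde e(t,x)\big)\,dt=\mu_i,\qquad1\le i\le N .
\end{align}
Finally, define
\begin{align*}
\mathfrak m_i(y,\mu)=\frac{M_i}{2\pi}\int_0^T\!\!\int_\TT e^{\lambda_it}\big(\psi(\tilde e)-\tilde e\big)\,dx\,dt .
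\end{align*}
This map is continuous. It satisfies \eqref{mm}, because $\psi(e)-e=O(e^{r_1})$.

Let $(y,\mu)$ be given by Proposition \ref{fix}. Since $w(0)=-\mu$ and $w(T)=0$, relation \eqref{const} also holds for $x\in[0,L]$, with $\tilde e=y_x$. By uniqueness, $\mathsf b(L)=\mathsf b(2\pi)=0$. Hence $\mathsf b$ is Lipschitz on $\TT$, and \eqref{const} holds everywhere. Integrating it over $\TT$, we find
\begin{align*}
2\pi\mu_i=2\pi\,\mathfrak m_i(y,\mu)+\int_\TT\mathsf b_i\,dx,\qquad\text{so that}\qquad\int_\TT\mathsf b_i\,dx=0 .
\end{align*}
Therefore $\tilde y=Y+\sum_k\theta_k(t)\int_0^x\mathsf b_k$ is periodic and belongs to $W^{2,\infty}((0,T)\times\TT)$. It takes the initial data $(y^0,y^1)$ and satisfies $\tilde y(T)=\tilde y_t(T)=0$. Differentiating \eqref{const} in $x$ gives the remaining conditions of Definition \ref{def}.

Let $u\in L^\infty$ be the left-hand side of \eqref{main} evaluated at $\tilde y$. On $(0,L)$ we have $\tilde y=y$, and the constant shift $\mu$ does not affect $\sigma_x$. So $u$ vanishes there, and it is supported in $\omega$.
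\end{proof}

Corollary \ref{cor} follows from Theorem \ref{thmA} and Proposition \ref{neg}.

\begin{remark}
The constants $\mu_i$ cannot be avoided on the torus. If $\psi$ is strictly convex, then $\int_\TT\psi(y_x)\,dx>0$ unless $y_x=0$, so every nontrivial deformation leaves a residual stress. Theorem \ref{thmA} makes this stress uniform in space, and it then produces no motion.
\end{remark}

\begin{remark}
The results are local, and the controlled solution is less regular than the data. The constant $C_*$ comes from \eqref{T} and is certainly far from optimal. We have not treated control at only one end of an interval, kernels with infinitely many exponentials, or higher dimensions. The minimal time and the optimal regularity of the data also remain open.
\end{remark}

\end{document}
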